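\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newtheorem{facts}[thm]{Facts}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\bk}{\mathbf k}
\newcommand{\tK}{\widetilde K}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
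\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Char}{char}

\begin{document}
\title[Algebraicity criteria for transcendental points]{Algebraicity criteria for transcendental points and algebraic independence of B\"ottcher coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie's algebraicity criterion concerns an analytic germ, defined over a number field or a function field $K$, which contains $K$-points converging rapidly to its center. We extend it to transcendental points. If the points lie on subvarieties of dimension $s$, of bounded degree and controlled height, then the germ meets their Zariski closure in codimension at most $s$. In characteristic zero the germ need only be defined over $\overline K$. The bound is attained, and the height condition cannot be relaxed.

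As an application, we determine when values of B\"ottcher coordinates over a function field are algebraically independent. The characteristic is arbitrary and the polynomials may have different degrees. For this we extend the Becker--Bergweiler hypertranscendence theorem for polynomials to positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An algebraicity criterion for rational points proves that a number is transcendental. To prove that several numbers are algebraically independent, one needs an answer to the following question.

\begin{que}\label{que}
Let $\sV$ be a germ of analytic subvariety at the origin $o\in\C^N$, and let $x_n\in \sV$ tend to $o$. Suppose that each field $\Q(x_n)$ has transcendence degree at most $s$. Do the $x_n$ lie on an algebraic variety of dimension at most $\dim\sV+s$?
\end{que}

No smaller bound is possible: the points $(z,e^z-1,\dots,e^{z^s}-1)$ with $z=1/n$ are Zariski dense in $\C^{s+1}$. Interpolation series, as in \cite[Example 1.2]{Xie}, show that some hypotheses are needed. We write $h$ for the logarithmic Weil height.

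\begin{exe}\label{exe}
(a) Let $\omega$ be a real function tending to $+\infty$ at $+\infty$. List the nonzero polynomials in $\Q[z,y_1,y_2]$ as $R_1,R_2,\dots$. We choose $u_n\in\Q^2$ and $z_n=1/q_n$, $q_n\in\N$, inductively, and put
$$F_n(z):=\sum_{k=1}^n u_kz^k\prod_{i<k}(z-z_i),\qquad x_n:=(z_n,F_n(z_n)),\qquad \la_n:=\log q_n.$$
First take $\|u_n\|\leq 4^{-n}$ such that $R_n$ does not vanish identically on the graph $W_n$ of $F_n$. This graph does not depend on $q_n$. So for $q_n>q_{n-1}$ large enough,
$$R_n(x_n)\neq0,\qquad h(x_n)\leq 2n\la_n\leq\la_n\omega(\la_n),\qquad h(W_n)\leq\la_n,$$
where $h(W_n)$ is the height of the Chow form. The $F_n$ converge on the unit disc to a function with rational Taylor coefficients. Its graph is an analytic curve containing all the $x_n$, and $-\log\|x_n\|=\la_n+O(1)$. Yet the $x_n$ are Zariski dense in $\A^3$.

(b) Put $z_n:=2^{-3^n}$ and $F(z):=\sum_{k\geq1}u_kz\prod_{i<k}(z-z_i)$, with $u_k$ real and $|u_k|\leq2^{-k}$. When $u_1,\dots,u_{n-1}$ are fixed, $F(z_n)$ depends only on $u_n$ and ranges over an interval of length at least $2z_n^3$. Hence uncountably many such $F$ satisfy $F(z_n)\in z_n^3\Z$ for all $n$, and then $h(z_n,F(z_n))=O(-\log z_n)$. Only countably many of these $F$ are algebraic, since an irreducible curve with infinitely many rational points is defined over $\Q$.
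\end{exe}

Let $K$ be a number field, or a finite extension of $\bk(t)$ for some field $\bk$. Fix a place $v$ of $K$, trivial on $\bk$ in the second case. Let $\C_v\supseteq\overline K$ be the completion of an algebraic closure of $K_v$, with absolute value $|\cdot|$. Put
$$\tK:=\overline K\ \text{ if }\Char K=0,\qquad \tK:=K\ \text{ if }\Char K>0.$$
Let $X\subseteq\P^N$ be a projective variety over $K$. We denote by $X_v$ the complex or Berkovich analytification of $X_{\C_v}$, and by $d_v$ the projective distance on $X(\C_v)$. Zariski closures in $X$ are taken over $K$. The height $h(W)$ of a subvariety $W$ is that of its Chow form.

A \emph{local analytic subspace at} $o\in X(K)$ is a closed analytic subspace $\sV$ of a neighborhood of $o$ in $X_v$. It is \emph{defined over} a subfield of $\C_v$ if its formal germ at $o$ has equations with coefficients in that subfield.

\begin{thm}\label{thmmain}
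Let $\sV$ be a local analytic subspace at $o\in X(K)$, defined over $\tK$. Let $W_n$, $n\geq0$, be subvarieties of $X$ over $K$, of dimension at most $s$ and of bounded degree. Let $x_n\in X(\C_v)\setminus\{o\}$ satisfy:
\begin{enumerate}
\item[(i)] $x_n\in\sV\cap W_n(\C_v)$;
\item[(ii)] $x_n\to o$;
\item[(iii)] $\displaystyle\liminf_{n\to\infty}\frac{-\log d_v(o,x_n)}{1+h(W_n)}>0$.
\end{enumerate}
Then every irreducible component $H$ of $\bigcap_{m\geq0}\overline{\{x_n,\,n\geq m\}}$ satisfies
$$\dim H\leq\dim_o(\sV\cap H_v)+s.$$
\end{thm}

Xie's criterion \cite[Theorem 1.3]{Xie} is the case where $s=0$, $W_n=\{x_n\}$ is a $K$-point, and $\sV$ is defined over $K$. Theorem \ref{thmgeneral} below has a closed subscheme in place of $o$, and extends \cite[Theorem 2.3]{Xie} in the same way.

\begin{rem}
The points following Question \ref{que}, with $W_n=\{z=1/n\}$, attain the bound for every $s$. By Example \ref{exe}(a), no unbounded factor $\omega$ can be allowed in (iii), even for $s=0$, and the bound on the degrees cannot be dropped. By Example \ref{exe}(b), $\overline K$ cannot be replaced by $\C_v$. We do not know whether $\overline K$ can be used in positive characteristic.
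\end{rem}

Like Xie's proof, ours descends from Mahler's method. Liouville's inequality is not available at $x_n$, so we construct the auxiliary sections on the variety which parametrizes the $W_n$. Treating moving coefficients as extra variables is an idea used by Adamczewski and Faverjon \cite{AF}. The use of the subspace theorem to allow coefficients in $\overline K$ follows Corvaja and Zannier \cite{CZ}, who treated $S$-unit points.

\subsection{Linear functional equations}
A linear functional equation carries an algebraic relation along an orbit without changing its degree. So the criterion applies directly.

\begin{cor}\label{corlinear}
Let $o\in X(K)$ be a smooth point, with $\dim X\geq1$. Let $a_n=f^n(a_0)\in X(K)$ be a Zariski dense orbit of a rational self-map $f$. Assume that $h(a_n)\ll\rho^n\ll-\log d_v(o,a_n)$ for some $\rho>1$ and all large $n$. Let $F$ be a column of $m$ analytic functions on a neighborhood of $o$ containing the orbit, with Taylor series at $o$ defined over $\tK$. Assume that $F(a_{n+1})=M(a_n)F(a_n)$, where $M\in \mathrm{GL}_m(K(X))$ is regular and invertible at every $a_n$. Then, viewing $F$ as a germ at $o$,
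$$\trdeg_KK(F(a_0))=\trdeg_{K(X)}K(X)(F).$$
\end{cor}

For monomial maps over number fields this is \cite[Corollary 2.5]{AF}; see also \cite{NTT}. In one variable, see \cite{Top} for rational maps and \cite{Fer} for positive characteristic.

\subsection{Algebraic independence of B\"ottcher coordinates}
Let $f\in K[z]$ have degree $d\geq2$, not divisible by $\Char K$. A \emph{B\"ottcher coordinate} of $f$ is a series $\phi_f=b_1z+b_0+\cdots\in\overline K((1/z))$ with $b_1\neq0$ and $\phi_f\circ f=\phi_f^d$. It exists and has coefficients in $K(b_1)$. It converges on a set $\Omega_v(f)=\{|z|>B\}$ which is stable under $f$ and on which the iterates $f^n$ tend to infinity \cite[Section 4.1]{Xie}.

We call $f$ \emph{exceptional} if, over an algebraic closure, it is affinely conjugate to $z^d$ or to $\pm C_d$, where $C_d(y+y^{-1})=y^d+y^{-d}$. In that case $\phi_f$ is algebraic.

For nonexceptional polynomials of one common degree, Nguyen \cite{Ng23} and Xie \cite[Theorem 1.10]{Xie} proved that a monomial in the values $\phi_{f_i}(a_i)$ is either transcendental or a root of unity, and Xie determined which case occurs. Over function fields we can treat all algebraic relations, and the degrees need not agree.

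\begin{thm}\label{thmbott}
Assume that $K$ is a function field. Let $f_1,\dots,f_r\in K[z]$ be nonexceptional polynomials of degrees $d_i\geq2$ not divisible by $\Char K$, and let $a_i\in K\cap\Omega_v(f_i)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\phi_{f_1}(a_1),\dots,\phi_{f_r}(a_r)$ are algebraically independent over $K$;
\item[(ii)] for all $m_1,\dots,m_r\geq1$, the orbit of $(a_1,\dots,a_r)$ under $f_1^{m_1}\times\dots\times f_r^{m_r}$ is Zariski dense in $\A^r$.
\end{enumerate}
They hold whenever the $d_i$ are pairwise multiplicatively independent. If $\Char K=0$, they imply that the $\phi_{f_i}(a_i)$ and all their derivatives with respect to $t$ are algebraically independent over $K$.
\end{thm}

For instance, let $\ell$ run over the primes different from $p$. Then the series $\phi_{z^\ell+t}(t)\in\F_p((1/t))$ are algebraically independent over $\F_p(t)$.

In characteristic zero, (ii) can be tested on pairs of indices by \cite[Theorem 2.30]{MS}. A pair which fails it gives a multiplicative relation \cite[Section 4.4]{Xie}. Taking $K=\overline\Q(t)$, constant $f_i$ and $a_i=t$, we obtain the condition asked for in \cite[Question 6.2(a)]{Ng15}. Independence results for inverse B\"ottcher coordinates of constant polynomials in characteristic zero are due to Nguyen \cite{Ng15} and Saleh \cite{Sal}.

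The geometric input for Theorem \ref{thmbott} is the next statement. The Hasse derivatives $D_j$ are defined by $\phi(z+\ep)=\sum_j(D_j\phi)(z)\ep^j$.

\begin{pro}\label{prohyper}
Let $k$ be an algebraically closed field. Let $f\in k[z]$ be nonexceptional, of degree $d\geq2$ not divisible by $\Char k$. Then the $D_j\phi_f$, $j\geq0$, generate a field of infinite transcendence degree over $k$.
\end{pro}

In characteristic zero this is a theorem of Becker and Bergweiler \cite{BB}, proved by complex analysis. We give an algebraic proof.

\begin{rem}
Theorem \ref{thmmain} holds over number fields, but we do not prove Theorem \ref{thmbott} there, so \cite[Question 6.2(b)]{Ng15} is not settled here. The map $y\mapsto y^{d^n}$ turns a general algebraic relation into relations of unbounded degree. Over a function field we avoid this by passing to logarithmic derivatives with respect to $t$. We have no substitute for that step over a number field.
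\end{rem}

\section{Algebraicity criteria}\label{seccrit}
Let $Z$ be a closed subscheme of $X$, cut out by forms $\sigma_i$ over $K$ of a common degree $\delta$. Put
$$g_Z(x):=-\log\big(\max_i|\sigma_i(x)|/\|x\|^\delta\big).$$
Since $X_v$ is compact, each neighborhood of $Z_v$ contains all points at which $g_Z$ is large enough. For $Z=\{o\}$ we have $g_Z=-\log d_v(o,\cdot)+O(1)$.

\subsection{Analytic subspaces}
A \emph{local analytic subspace along $Z$} is a closed analytic subspace $\sV$ of an open neighborhood of $Z_v$. We shrink this neighborhood freely, and write $\dim_Z\sV$ for the dimension of $\sV$ when the neighborhood is small.

Let $\sJ\subseteq\sO_\sV$ be the ideal generated by the equations of $Z$, and let $\sV_m\subseteq\sV$ be defined by $\sJ^m$. By GAGA, $\sV_m$ is a closed subscheme of $X_{\C_v}$. We say that $\sV$ is \emph{defined over $\tK$} if every $\sV_m$ is. This property is preserved by pullback under morphisms of projective $K$-varieties.

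\begin{lem}\label{lemstrict}
Let $\sV$ be defined over $\tK$, and let $Y$ be a closed subscheme of $X$. There is a closed analytic subspace $\sV'\subseteq\sV$, defined over $\tK$, which agrees with $\sV$ outside $Y_v$ and has no irreducible component in $Y_v$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemstrict}]
Let $\sY\subseteq\sO_\sV$ be the ideal generated by the equations of $Y$. The coherent ideals $(0:\sY^a)$ increase with $a$, so they stabilize near the compact set $\sV\cap Z_v$. Let $\sT=(0:\sY^a)$ be the stable value, and let $\sV'$ be the subspace it defines. It agrees with $\sV$ outside $Y_v$. The annihilator of $\sY$ in $\sO_{\sV'}$ is zero, so no component of $\sV'$ lies in $Y_v$.

Locally, $\sT$ is the kernel of the map $\sO_\sV\to\sO_\sV^{\oplus k}$ given by generators of $\sY^a$. Fix $m$. By the Artin--Rees lemma and compactness, for large $m'$ we have
$$(\sJ^{m'}:\sY^a)+\sJ^m=\sT+\sJ^m.$$
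The right side defines $\sV'_m$. The left side can be computed on the scheme $\sV_{m'}$ from ideals defined over $\tK$. Annihilators commute with field extension and with analytification, so $\sV'_m$ is defined over $\tK$.
\end{proof}

\subsection{Auxiliary sections}
The following count is a variant of the one in \cite[Lemma 2.2]{Xie}.

\begin{lem}\label{lemcount}
Let $\sL$ be a line bundle on $X$ and let $b\geq1$ be an integer. Then $\dim H^0(\sV_{bl+1},\sL^l)=O(l^{\dim_Z\sV})$ as $l\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemcount}]
The sheaves $\sG_i:=\sJ^i/\sJ^{i+1}$ form a graded algebra $\sG$ on the projective scheme $\sV_1$, generated in degree one. Let $\beta:E:=\Proj\sG[\tau]\to\sV_1$, where $\tau$ is a variable of degree one. The scheme $\Spec\sG$ is dense and open in $E$. A Noetherian local ring has the same dimension as its associated graded ring for any proper ideal. Applying this to the local rings of $\sV$ at the points of $\sV_1(\C_v)$, we get $\dim E\leq\dim_Z\sV$.

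For large $l$ we have $\beta_*\sO_E(bl)=\bigoplus_{i\leq bl}\sG_i$. Therefore
\begin{align*}
\dim H^0(\sV_{bl+1},\sL^l)&\leq\sum_{i\leq bl}\dim H^0(\sV_1,\sG_i\otimes\sL^l)\\
&=\dim H^0\big(E,(\sO_E(b)\otimes\beta^*\sL)^l\big)=O(l^{\dim E}).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lemsubspace}
There is $\kappa>0$, depending only on $K$ and $v$, with the following property. If $\ell_1,\dots,\ell_\rho$ are independent linear forms in $\rho$ variables over $\tK$, then
$$\sum_{j=1}^\rho\log\frac{\|y\|}{|\ell_j(y)|}\leq\kappa\rho\,h(y)+O(1)$$
for all $y\in\P^{\rho-1}(K)$ outside finitely many hyperplanes defined over $K$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemsubspace}]
If $\tK=K$, apply Liouville's inequality to each term. Assume that $\Char K=0$. In the function field case we may extend $\bk$ to its algebraic closure.

We use the subspace theorem, in the following form; see \cite[Theorem 7.2.2]{BG} for number fields and \cite{Wang} for function fields. Let $K'/K$ be finite, and let $S$ be a finite set of places of $K'$. For $w\in S$, let $\ell_{1,w},\dots,\ell_{\rho,w}$ be independent linear forms over $K'$. Then, outside finitely many hyperplanes of $\P^{\rho-1}(K')$,
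$$\sum_{w\in S}n_w\sum_{j=1}^\rho\log\frac{\|y\|_w}{|\ell_{j,w}(y)|_w}\leq(\rho+1)h(y)+O(1).$$
Here $n_w$ is the weight of $w$ in the absolute height.

Take $K'/K$ Galois, containing the coefficients of the $\ell_j$, and let $S$ be the set of places above $v$. Each $w\in S$ is given by $|\cdot|_w=|\sigma^{-1}(\cdot)|$ for some $\sigma\in\mathrm{Gal}(K'/K)$; put $\ell_{j,w}:=\sigma(\ell_j)$. If $y$ is $K$-rational, each inner sum equals the sum in the lemma. The weights add up to $n_v$, so we can take $\kappa=2/n_v$. Finally, the $K$-points of a hyperplane over $K'$ lie in a hyperplane over $K$.
\end{proof}

\subsection{Sequences of controlled height}\label{subsecultra}
Fix a nonprincipal ultrafilter $\sU$ on $\N$ and positive numbers $\la_n\to\infty$. A property holds for \emph{almost all} $n$ if it holds on a member of $\sU$. Let $\LL:=\C_v^\N/\sU$. This field contains $\C_v$ as the constant sequences. The classes of the sequences $(c_n)$ with
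$$c_n\in K,\qquad h(c_n)=O(\la_n)$$
form a subfield $\KK\subseteq\LL$. Such fields are familiar from the work of Ben Yaacov and Hrushovski on globally valued fields.

A sequence $x_n\in X(\C_v)$ defines a point $x\in X(\LL)$. Its \emph{locus} is the smallest closed subset of $X$ which contains $x_n$ for almost all $n$. It is irreducible, with function field $K(x)$.

\begin{facts}\label{facts}
(a) Each irreducible component $H$ of $\bigcap_m\overline{\{x_n,\,n\geq m\}}$ is the locus of $x$ for some $\sU$. Indeed, the sets $\{n\geq m\mid x_n\in H\setminus Y\}$, for $m\geq0$ and $Y\subsetneq H$ closed, form a filter base.

(b) Elements of $\C_v$ which are algebraically independent over $K$ remain so over $\KK$. Indeed, a nontrivial relation over $\KK$ gives a nontrivial relation over $K$ for almost all $n$.
\end{facts}

\subsection{The criterion}
\begin{thm}\label{thmgeneral}
Let $\sV$ be a local analytic subspace along $Z$, defined over $\tK$. Let $\eta>0$, and let $x_n\in X(\C_v)$ satisfy $x_n\in\sV$ and $g_Z(x_n)\geq\eta\la_n$ for almost all $n$. Then the locus $H$ of $x$ satisfies
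$$\dim H\leq\dim_Z(\sV\cap H_v)+\trdeg_\KK\KK(x).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
Intersecting everything with $H$, we may assume that $X=H$. Put $e:=\dim_Z\sV$ and $s:=\trdeg_\KK\KK(x)$. Suppose that $\dim X>e+s$.

Choose a finite tuple $c\in\KK^k$ with $\trdeg_{K(c)}K(c,x)=s$. It is represented by points $c_n\in K^k\subseteq\P^k(K)$ with $h(c_n)\leq B\la_n$, for some $B>0$. Let $C\subseteq\P^k$ be the locus of $c$, and let $I\subseteq\P^k\times X$ be the locus of $(c,x)$. Then $\dim I=\dim C+s$, and the projection $\pi:I\to X$ is dominant. Pick a closed $Y\subsetneq X$ outside which the fibers of $\pi$ have dimension at most $\dim I-\dim X$.

Apply Lemma \ref{lemstrict} on $I$ to $\pi^{-1}(\sV)$, $\pi^{-1}(Z)$ and $\pi^{-1}(Y)$. We obtain a local analytic subspace $\sV'$ along $\pi^{-1}(Z)$, defined over $\tK$, with
$$\dim\sV'\leq e+\dim I-\dim X<\dim C.$$
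For almost all $n$ we have $x_n\notin Y$, and so $(c_n,x_n)\in\sV'$.

Fix an integer $b>2\kappa B/\eta$. Let $\sL$ be the pullback of $\sO_{\P^k}(1)$ to $I$. Let $E_l$ be the part of degree $l$ of the homogeneous coordinate ring of $C$. Its dimension $\rho$ grows like $l^{\dim C}$. The restriction map from $E_l\otimes_K\C_v$ to $H^0(\sV'_{bl+1},\sL^l)$ is defined over $\tK$. By Lemma \ref{lemcount}, we can fix $l$ so that its kernel has dimension at least $\rho/2$. Hence $E_l\otimes_K\tK$ has a basis $P_1,\dots,P_\rho$, at least half of whose members vanish on $\sV'_{bl+1}$.

Let $P_j$ be such a member. Near each point of $\sV'\cap\pi^{-1}(Z)_v$, its restriction to $\sV'$ is a combination, with bounded analytic coefficients, of products of $bl$ local equations of $Z$. Finitely many of these neighborhoods cover this compact set. So, for almost all $n$,
$$\log\frac{\|c_n\|^l}{|P_j(c_n)|}\geq bl\,g_Z(x_n)-O(1)\geq bl\eta\la_n-O(1).$$
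For the other $j$, the left side is bounded below.

Choose a basis of $E_l$ consisting of monomials, and let $y_n\in K^\rho$ be its value at $c_n$. Then $\|y_n\|\asymp\|c_n\|^l$ and $h(y_n)\leq lB\la_n$. The $P_j(c_n)$ are the values at $y_n$ of $\rho$ independent linear forms over $\tK$. Since $C$ is the locus of $c$, any given hyperplane over $K$ is avoided by $y_n$ for almost all $n$. Lemma \ref{lemsubspace} now gives
$$\tfrac12\rho\,bl\eta\la_n\leq\kappa\rho\,lB\la_n+O(1)$$
for almost all $n$. As $\la_n\to\infty$, this contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Put $\la_n:=\max\{1,-\log d_v(o,x_n)\}$. By Facts \ref{facts}(a), we can choose $\sU$ so that $H$ is the locus of $x$. The set $W_n(\C_v)$ is cut out by a bounded number of equations of bounded degree, whose coefficients are universal linear forms in the coefficients of the Chow form. Normalize one coefficient of the Chow form to be $1$. By (iii), these equations then define a closed subset of $\P^N$ over $\KK$, and it contains $x$. Its dimension is at most $s$, because the dimension of a zero set is a constructible function of the coefficients. Thus $\trdeg_\KK\KK(x)\leq s$, and Theorem \ref{thmgeneral} applies with $Z=\{o\}$.
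\end{proof}

\subsection{Values of analytic functions}
Let $\tK\{w_1,\dots,w_e\}$ be the ring of power series over $\tK$ which converge near the origin of $\C_v^e$.

\begin{cor}\label{corvalues}
Let $z=(z_n)\in\KK^e$ have algebraically independent coordinates over $K$. Assume that $\log\|z_n\|\leq-\eta\la_n$ for some $\eta>0$ and almost all $n$. If $F_1,\dots,F_m\in\tK\{w_1,\dots,w_e\}$ are algebraically independent over $K(w_1,\dots,w_e)$, then their values $F_1(z),\dots,F_m(z)\in\LL$ are algebraically independent over $\KK$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{corvalues}]
First, no nonzero $G\in\tK\{w_1,\dots,w_e\}$ vanishes at $z$. Otherwise Theorem \ref{thmgeneral}, applied to $\sV=\{G=0\}$ and $x=z$, would give $e\leq e-1$.

We may assume that $F_i(0)=0$ for all $i$. By the first step, the locus of $x:=(z,F_1(z),\dots,F_m(z))$ is $\P^{e+m}$. The $x_n$ lie on the graph of $(F_1,\dots,F_m)$, which has dimension $e$. Theorem \ref{thmgeneral} gives $\trdeg_\KK\KK(x)\geq m$.
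\end{proof}

\begin{proof}[Proof of Corollary \ref{corlinear}]
Take $\la_n=\rho^n$, and choose $\sU$ so that the locus of $(a_n)$ is $X$. Write $F$ as a series in local parameters $w_1,\dots,w_e\in K(X)$ at $o$. Let $z\in\KK^e$ be the value of these parameters at $(a_n)$. The matrices $M(a_{n-1})\cdots M(a_0)$ have height $O(\sum_{j<n}\rho^j)=O(\la_n)$, so they define an element of $\mathrm{GL}_m(\KK)$. It sends $F(a_0)$ to $F(z)$. Hence $\KK(F(a_0))=\KK(F(z))$. Compute the transcendence degree over $\KK$ of the left side by Facts \ref{facts}(b), and that of the right side by Corollary \ref{corvalues}.
\end{proof}

\section{Hypertranscendence in any characteristic}
In this section we prove Proposition \ref{prohyper}. We write $\phi:=\phi_f$, assume that the $D_j\phi$ generate a field of finite transcendence degree over $k$, and show that $f$ is exceptional.

\subsection{An invariant variety of jets}
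Put $\Sigma:=\A^1\times\mathbb G_m$ and $\Phi(z,y):=(f(z),y^d)$. For $q\geq2$, let $\sH_q$ be the space of chains $\fz_1\subset\dots\subset\fz_q$ of subschemes of $\Sigma$ supported at a single point, where $\fz_j$ has length $j$. It is the product of $\Sigma$ with a projective scheme. Over $\{f'\neq0\}$ the map $\Phi$ is \'etale. So it induces a map on chains there, which is a base change of $\Phi$ and which we also call $\Phi$.

Let $\sH_q^\circ$ be the open subset where $\fz_q$ embeds into both factors of $\Sigma$. Its points are the jets of graphs $y=\sum g_j(z-z_0)^j$ with $g_0g_1\neq0$, and $(z_0,g_0,\dots,g_{q-1})$ are coordinates on it.

Let $c$ be an indeterminate. Let $S_q\subseteq\sH_q$ be the Zariski closure over $k$ of the point
$$\zeta:=(z,c\phi,cD_1\phi,\dots,cD_{q-1}\phi)\in\sH_q^\circ\big(k(c)((1/z))\big),$$
and put $S_q^\circ:=S_q\cap\sH_q^\circ$. By our assumption, there are $m$ and $q_0$ such that $\dim S_q=m+1$ for all $q\geq q_0$.

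\begin{lem}\label{leminv}
Over $\{f'\neq0\}$ we have $\Phi^{-1}(S_q)=S_q$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{leminv}]
Put $w:=f(z)$. By the functional equation, $\Phi(\zeta)$ is the jet of $c^d\phi$ at $w$. It is a generic point of $S_q$, defined over $k(c^d)((1/w))$. The field $k(c)((1/z))$ has degree $d^2=\deg\Phi$ over this subfield, and is generated over it by the coordinates $z$ and $c\phi$ of $\zeta$. So all preimages of $\Phi(\zeta)$ are conjugate to $\zeta$. Since $\Phi$ is \'etale, each component of $\Phi^{-1}(S_q)$ dominates $S_q$. Hence there is just one component, and it is the closure of $\zeta$.
\end{proof}

Call $w\in k$ \emph{ordinary} if there are infinitely many $z\in k$ such that $f^n(z)=w$ and $(f^n)'(z)\neq0$ for some $n\geq0$. We indicate fibers over $w\in\A^1$ by a subscript.

\begin{lem}\label{lemfiber}
Let $w$ be ordinary and $q\geq q_0$. Then:
\begin{enumerate}
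\item[(a)] $(S_q\setminus S_q^\circ)_w$ has dimension less than $m$;
\item[(b)] $(S_q^\circ)_w$ is nonempty, of pure dimension $m$, and the image of $(S_{q+1}^\circ)_w$ is dense in it.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemfiber}]
Fix $q$. The variety $S_q$ is irreducible of dimension $m+1$, and the maps $S^\circ_{q+1}\to S^\circ_q\to\A^1$ are dominant. So (a) and (b) hold over all but finitely many points of $\A^1$. If $f'(z)\neq0$, Lemma \ref{leminv} shows that $\Phi:(S_q)_z\to(S_q)_{f(z)}$ is finite, \'etale and surjective. It respects $\sH_q^\circ$ and its complement, and commutes with truncation. Thus (a) and (b) pass from $z$ to $f(z)$, and so they hold at every ordinary point.
\end{proof}

\subsection{Local correspondences}
\begin{lem}\label{lemcorr}
Let $z_0,z_1$ be ordinary points with $f^{n_0}(z_0)=f^{n_1}(z_1)$, where $n_0,n_1\geq0$. Then every formal branch $\Gamma$ at $(z_0,z_1)$ of the curve $f^{n_0}(x_0)=f^{n_1}(x_1)$ is the graph of a formal isomorphism.
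\end{lem}

\begin{proof}[Proof of Lemma \ref{lemcorr}]
Let $(x_0(s),x_1(s))\in k[[s]]^2$ be the normalization of $\Gamma$. Both series are nonconstant, and at least one has nonzero derivative. Differentiating the equation of the curve shows that both do.

\smallskip
{\bf Step 1: a general solution at $z_1$.}
By Lemma \ref{lemfiber}(b), we can choose components of the $(S_q^\circ)_{z_1}$, $q\geq q_0$, each dominating the previous one. Their generic points give an algebraically closed field $k'\supseteq k$ and a series $g\in k'[[z-z_1]]$. All jets of $g$ at $z_1$ lie in the $S_q^\circ$, and its coefficients generate a field of transcendence degree $m$ over $k$.

Applying $D_i$ to a polynomial relation among $z$ and the $cD_j\phi$ gives another such relation. So, by Taylor's formula, $z$ and the $D_jg$ satisfy all these relations identically. In particular, the jet of $g$ at $x_1(s)$ is a point of $S_q$ over $k'((s))$.

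\smallskip
{\bf Step 2: transport to $z_0$.}
Choose $G\in k'[[z-z_1]]$ with $G^{d^{n_0}}=g^{d^{n_1}}$. Then $G(z_1)G'(z_1)\neq0$, and the coefficients of $G$ also generate a field of transcendence degree $m$. Let $\gamma$ be the image of $\Gamma$ under the formal isomorphism $\mathrm{id}\times G$. It is parametrized by
$$\gamma(s):=\big(x_0(s),G(x_1(s))\big).$$
Let $\Theta(z,y)$ be an irreducible formal equation of $\gamma$.

Let $B_j$ be the $k'[[s]]$-subalgebra of $k'[[s]][\tau]/(\tau^j)$ generated by the two coordinates of $\gamma(s+\tau)$. It is free of rank $j$, because $x_0'\neq0$. So the schemes $\Spec B_j$, $j\leq q$, form a point of $\sH_q$ over $k'[[s]]$. We have
$$\Phi^{n_0}(\gamma(s+\tau))=\Phi^{n_1}\big(x_1(s+\tau),g(x_1(s+\tau))\big).$$
By Step 1 and Lemma \ref{leminv}, the generic fiber of this chain lies in $S_q$. Hence its special fiber $\fz_1\subset\dots\subset\fz_q$ is a $k'$-point of $(S_q)_{z_0}$.

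The ring $B_j$ is complete and local, and $\Theta(\gamma(s+\tau))=0$ in it. So $\fz_j\subset\gamma$ for all $j$. Two distinct branches meet in a scheme of finite length. Therefore $\gamma$ is the only branch which contains all the $\fz_j$.

\smallskip
{\bf Step 3: counting parameters.}
Let $k_0\subseteq k'$ be generated over $k$ by the coordinates of all the chains $(\fz_j)_{j\leq q}$. An automorphism $\sigma$ of $k'/k_0$ preserves each $\fz_j$, hence also $\gamma$. Thus $\Theta\big(x_0(s),(\sigma G)(x_1(s))\big)=0$. As $\Theta$ is not divisible by $z-z_0$, Weierstrass preparation leaves finitely many possibilities for $(\sigma G)(x_1(s))$, and so for $\sigma G$. It follows that the coefficients of $G$ are algebraic over $k_0$.

Consequently, for large $q$, the point $(\fz_j)_{j\leq q}$ has transcendence degree at least $m$ over $k$. By Lemma \ref{lemfiber}(a), it lies in $S_q^\circ$. So the $\fz_j$ are the jets of the graph of one formal isomorphism, and this graph must be $\gamma$. Hence $\Gamma$ is such a graph too.
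\end{proof}

If $f^n(z)=w$, then $f^n$ makes the completion of the rational function field at $z$ into a separable extension of the completion at $w$. The branches in Lemma \ref{lemcorr} correspond to the factors of the tensor product of two such extensions. So the lemma says:
\begin{quote}
all ordinary iterated preimages of $w$ give the same extension $E_w$, up to isomorphism, and this extension is Galois.
\end{quote}
If $w$ itself is ordinary, we may take $n=0$, so $E_w$ is trivial.

\subsection{Proof of Proposition \ref{prohyper}}
We will use the following observation twice.
\begin{equation}\label{eqcheb}
\text{If $f(y+y^{-1})=Y+Y^{-1}$ with $Y\in k(y)$, then $f=\pm C_d$.}
\end{equation}
Indeed, $Y$ and $Y^{-1}$ are integral over $k[y,y^{-1}]$, so $Y=\beta y^{\pm d}$. Symmetry under $y\mapsto y^{-1}$ gives $\beta=\pm1$.

Let $P$ be the set of points which are not ordinary. Any finite subset of $P$ lies in a finite set $P_0\subseteq P$ which contains all its unramified preimages. The ramified preimages of $P_0$ then have total multiplicity at least $(d-1)|P_0|$. At a point of multiplicity $e\geq2$, the derivative $f'$ vanishes to order at least $e-1\geq e/2$. Since $\deg f'=d-1$, we get $|P|\leq2$.

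Suppose that $|P|=2$. Then all these inequalities are equalities. So the unramified preimages of $P$ are the two points of $P$, and the other preimages are double points at which $f'$ has a simple zero. This forces $\Char k\neq2$. Normalize $P=\{\pm2\}$. Then $f(z)^2-4=(z^2-4)R(z)^2$ for a polynomial $R$. Now \eqref{eqcheb} applies with $z=y+y^{-1}$ and $2Y=f(z)+(y-y^{-1})R(z)$.

Suppose now that $|P|\leq1$ and that $f$ is not conjugate to $z^d$. No point of $k$ is totally invariant, so every point has an ordinary iterated preimage. As $E_w$ is trivial for ordinary $w$, all critical values of all iterates of $f$ lie in $P$. Since $f'$ has a zero, we may assume that $P=\{0\}$ and that $0$ is a critical value of $f$. Then $f(0)$ is a critical value of $f\circ f$, so $f(0)=0$.

Let $e$ be the degree of $E_0$, and let $\delta$ be its different exponent. The polynomial $f$ has a nonzero root $z_0$. Both $f$ and $f\circ f$ have multiplicity $e$ at $z_0$, so $0$ is a simple root of $f$. Hence $f$ has $(d-1)/e$ distinct nonzero roots. They are the only zeros of $f'$, and $f'$ has order $\delta$ at each of them. Therefore $\delta=e$.

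Let $G_i$ be the ramification groups of $E_0$. Hilbert's formula $\delta=\sum_{i\geq0}(|G_i|-1)$ gives $|G_1|=2$ and $G_2=1$. So $\Char k=2$ and $G_1$ is central. But $G_0/G_1$ acts faithfully on $G_1/G_2$ by conjugation \cite[IV, \S2, Proposition 9]{Serre}. Thus $e=\delta=2$, and $E_0$ is given by an equation $X^2+X=\alpha/z$ with $\alpha\in k^*$. After a scaling of $z$, we may take $\alpha=1$.

Since $f\circ f$ also defines $E_0$ at $z_0$, the equation $X^2+X=1/f(z)$ has a solution in $E_0$. The polar part of $1/f(z)$ at $0$ is $1/(f'(0)z)$, so Artin--Schreier theory gives $f'(0)=1$. Now consider the equation
$$X^2+X=1/f(z)+1/z.$$
It has a solution in the completion of $k(z)$ at each nonzero root of $f$, by the description of $E_0$. At every other point of $\P^1$ the right side is regular, so there is a local solution there too. As $\P^1$ has no nontrivial unramified cover, there is a solution in $k(z)$.

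Put $z=y+y^{-1}$. Then $1/(y+1)$ solves $X^2+X=1/z$. So some $X_1\in k(y)$ solves $X^2+X=1/f(z)$, and \eqref{eqcheb} applies with $Y=1+1/X_1$. In every case $f$ is exceptional. \qed

\section{Algebraic independence of B\"ottcher coordinates}
In this section $K$ is a function field. Algebraic extensions of $K$ do not affect Theorem \ref{thmbott}. So we assume that $\bk$ is algebraically closed, and that $K$ contains the coefficients of the B\"ottcher coordinates. We choose $t\in K$ to be a uniformizer at $v$, so that $K_v=\bk((t))$. In characteristic zero this only multiplies $d/dt$ by an element of $K^*$. The extensions $K/\bk(t)$ and $K_v/K$ are separable, since $t$ is not a $p$-th power in $K_v$ when $\Char K=p$.

\subsection{Derivatives of values}
Define a ring homomorphism $T:K_v\to K_v[[\ep]]$ by
$$Tx:=x(t+t\ep)=\sum_{j\geq0}(\partial_jx)\ep^j.$$
Thus $\partial_j$ is $t^j$ times the $j$-th Hasse derivative in $t$, and $|\partial_jx|\leq|x|$. Call a subfield $F\subseteq K_v$ \emph{stable} if $TF\subseteq F[[\ep]]$. By Hensel's lemma, a separable algebraic extension of a stable field inside $K_v$ is stable. In particular $K$ is stable.

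For $x\in K$, the poles of $\partial_jx$ lie among those of $x$, with order raised by at most $j$, apart from a bounded contribution from finitely many fixed places. Hence $h(\partial_jx)\ll_jh(x)+1$. So the $\partial_j$ act on every field $\KK$ of Section \ref{subsecultra}.

Let $f$ be nonexceptional, of degree $d$ not divisible by $\Char K$. Let $a\in K\cap\Omega_v(f)$, and put $\phi:=\phi_f$ and $\xi:=\phi(a)$. Then $|\xi|>1$. Set
$$u:=T\xi/\xi=1+u_1\ep+u_2\ep^2+\cdots\in\bk[[t]][[\ep]].$$
We have $u\equiv(1+\ep)^{\ord_t\xi}\pmod t$. So $u$ has infinite multiplicative order, and $u_1\neq0$ if $\Char K=0$.

Let $\sM\subseteq K((1/z))$ be the field of series which converge for large $|z|$. We let $T$ act on the coefficients of such series. Write $A_n:=f^n(a)$. Applying $T$ to $\xi^{d^n}=\phi(A_n)$ gives, for large $n$,
\begin{equation}\label{equ}
u^{d^n}=(T\phi)(TA_n)/\phi(A_n).
\end{equation}
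On the right, the coefficient of $\ep^j$ is $(\phi'/\phi)(A_n)\,\partial_jA_n$ plus a polynomial in $\partial_1A_n,\dots,\partial_{j-1}A_n$. The coefficients of this polynomial are the values at $A_n$ of fixed elements of $\sM$. On the left, the coefficient of $\ep^j$ is $d^nu_j$ plus a fixed integer polynomial in $u_1,\dots,u_{j-1}$ and the $\binom{d^n}{i}$, $i\leq j$.

Now fix $\sU$, $(\la_n)$, and integers $\nu_n\geq0$ with $d^{\nu_n}\asymp\la_n$. The sequences $(A_{\nu_n})$ and $(d^{\nu_n})$ define nonzero elements $A$ and $N$ of $\KK$. Let $\sM_A\subseteq\LL$ be the image of $\sM$ under evaluation at $A$. The classes of the sequences $\binom{d^{\nu_n}}{i}$ lie in $\Q[N]$ in characteristic zero, and in $\F_p$ in characteristic $p$. So the triangular form of \eqref{equ} gives
\begin{equation}\label{eqfields}
\sM_A(N,u_1,u_2,\dots)=\sM_A(N,\partial_1A,\partial_2A,\dots)\subseteq\KK\sM_A.
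\end{equation}

\begin{lem}\label{leminfinite}
The field $K(u_1,u_2,\dots)$ has infinite transcendence degree over $K$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{leminfinite}]
Suppose that this degree is $m<\infty$. Take $\nu_n=n$, $\la_n=d^n$, and any $\sU$. By \eqref{eqfields}, the $\partial_jA$ generate a field of transcendence degree at most $m+1$ over $\sM_A$. Corollary \ref{corvalues}, applied to $1/A$, shows that $\sM_A$ and $\KK$ are algebraically disjoint over $K(A)$. As $\partial_jA\in\KK$, the same bound holds over $K(A)$. Since $\sU$ is arbitrary, we obtain:
\begin{itemize}
\item[$(*)$] Given any $m+3$ indices $j$ and any infinite set of integers $n\geq0$, some nonzero polynomial $R$ over $K$ vanishes at the corresponding tuple $(\partial_jA_n)_j$ for infinitely many $n$ in that set.
\end{itemize}

Let $\psi(y)=\sum_{i\leq1}\beta_iy^i$ be the compositional inverse of $\phi$. It converges for large $|y|$. By inversion of Taylor series and Proposition \ref{prohyper}, the Hasse derivatives $D_i\psi$ generate a field of infinite transcendence degree over $K_v(y)$. For $c\in\Z$, put
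$$\Psi^{(c)}:=\sum_{i\leq1}T(\beta_i)\,u^{ci}y^i=\sum_{j\geq0}\Psi_j^{(c)}(y)\,\ep^j.$$
The coefficient of $y^i$ in $\Psi_j^{(c)}$ has absolute value at most $|\beta_i|$. For large $n$ we have $A_n=\psi(\xi^{d^n})$, and therefore
$$\partial_jA_n=\Psi_j^{(d^n)}(\xi^{d^n}).$$

\smallskip
{\bf Characteristic zero.}
The coefficient of $y^i$ in $\Psi_j^{(c)}$ is a polynomial in $c$, of degree at most $j$ and of Gauss norm at most $|\beta_i|$. The coefficient of $c^j$ in $\Psi_j^{(c)}$ is $u_1^j(y\,d/dy)^j\psi/j!$. These series are algebraically independent over $K_v$: differentiating a relation among them would show that they generate a field of finite transcendence degree.

Let $R\neq0$ be as in $(*)$. Give the variable of index $j$ the weight $j$, and look at the part of $R$ of highest weight. We find that
$$R\big((\Psi_j^{(c)})_j\big)=\sum_{i\leq i_0}s_i(c)y^i,\qquad s_i\in K_v[c],\quad s_{i_0}\neq0.$$
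The Gauss norms of the $s_i$ grow at most geometrically. The $d^n$ are distinct elements of $\bk$, so $|s_{i_0}(d^n)|$ equals the Gauss norm of $s_{i_0}$ for large $n$. Hence, at $(c,y)=(d^n,\xi^{d^n})$, the term $i=i_0$ strictly dominates the others for all large $n$. This contradicts $(*)$.

\smallskip
{\bf Characteristic $p$.}
Let $q$ be a power of $p$. Since $u^q\equiv1\pmod{\ep^q}$, the series $\Psi_j^{(c)}$ with $j<q$ depend only on $c$ modulo $q$. Let $c$ be a power of $d$. Apply $(*)$ to indices less than $q$ and to the infinite set of $n$ with $d^n\equiv c\pmod q$. The convergent series $R((\Psi_j^{(c)})_j)$ has zeros tending to infinity, so it is zero. As $q$ is arbitrary, the $\Psi_j^{(c)}$, $j\geq0$, generate a field of transcendence degree at most $m+2$ over $K_v$.

Choose a power $c_0$ of $d$ for which this degree is largest. Then choose $q$ such that it is already attained by the $\Psi_j^{(c_0)}$ with $j<q$. Let $\sE$ be the algebraic closure in $K_v((1/y))$ of the field which these series generate over $K_v$. By maximality, $\Psi^{(c)}\in\sE[[\ep]]$ for every power $c$ of $d$ with $c\equiv c_0\pmod q$. Taylor's formula gives
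$$\Psi^{(c)}=\sum_{i\geq0}(u^{c-c_0}-1)^i\,y^iD_i\Psi^{(c_0)},$$
where $D_i$ acts on the variable $y$.

Let $\mu:K_v((1/y))\to K_v$ be any $K_v$-linear form which vanishes on $\sE$. Extend it coefficientwise to power series in $\ep$. Then
$$\sum_{i\geq0}\mu\big(y^iD_i\Psi^{(c_0)}\big)X^i\in K_v[[\ep]][[X]]$$
vanishes at the infinitely many points $X=u^{c-c_0}-1$ of $\ep K_v[[\ep]]$. By Weierstrass preparation it is zero. Setting $\ep=0$, we get $\mu(y^iD_i\psi)=0$ for all $i$. As $\mu$ is arbitrary, every $D_i\psi$ lies in $\sE(y)$. This field has finite transcendence degree over $K_v$, which is a contradiction.
\end{proof}

\subsection{Orbits of different speeds}
We return to the data of Theorem \ref{thmbott}. Put $\nu_{i,n}:=\lfloor n/\log d_i\rfloor$, so that $d_i^{\nu_{i,n}}\asymp e^n$. This way of synchronizing several maps is standard in Mahler's method; see \cite{AF}.

\begin{lem}\label{lemdense}
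If (ii) of Theorem \ref{thmbott} holds, then the points $p_n:=(f_i^{\nu_{i,n}}(a_i))_i$ are Zariski dense in $\A^r$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemdense}]
Let $H$ be minimal among the closed subsets of $\A^r$ for which $J:=\{n\mid p_n\in H\}$ has positive upper density. By the pigeonhole principle, there is $n_0\geq\max_i\log d_i$ such that $J\cap(J-n_0)$ has positive upper density. The vector $(\nu_{i,n+n_0}-\nu_{i,n})_i$ has positive entries and takes finitely many values. So it has a constant value $(m_i)$ on a subset $J'\subseteq J\cap(J-n_0)$ of positive upper density.

Put $g:=\prod_if_i^{m_i}$. For $n\in J'$ we have $p_n\in H\cap g^{-1}(H)$. By minimality, $g(H)\subseteq H$. Fix $n\in J$. The dominant map $\prod_if_i^{\nu_{i,n}}$ commutes with $g$, so it sends the $g$-orbit of $(a_i)$ into $H$. That orbit is dense, so $H=\A^r$.
\end{proof}

\subsection{Proof of Theorem \ref{thmbott}}
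Write $\xi_i:=\phi_{f_i}(a_i)$.

\smallskip
{\bf (ii) implies (i).}
Take $\la_n=e^n$. By Lemma \ref{lemdense} and Facts \ref{facts}(a), we can choose $\sU$ such that the coordinates $A^{(1)},\dots,A^{(r)}\in\KK$ of $(p_n)$ are algebraically independent over $K$.

Choose a transcendence basis $\mathcal B$ of $\sM$ over $K(z)$ consisting of power series in $w=1/z$. Take $r$ separate variables $w_i$. The series $G(w_i)$, for $G\in\mathcal B$ and $1\leq i\leq r$, are algebraically independent over $K(w_1,\dots,w_r)$. Apply Corollary \ref{corvalues} at the point $(1/A^{(i)})_i$. It shows that the $r$ fields $\KK\sM_{A^{(i)}}$ are algebraically independent over $\KK$.

Let $\Lambda_i$ be generated over $K$ by the coefficients of $T\xi_i/\xi_i$. By \eqref{eqfields}, $\Lambda_i\subseteq\KK\sM_{A^{(i)}}$. By Facts \ref{facts}(b), a transcendence basis of $\Lambda_i/K$ stays algebraically independent over $\KK$. So the union of these $r$ bases is algebraically independent over $\KK$, hence over $K$. Each basis is infinite by Lemma \ref{leminfinite}. Therefore $\Lambda_r$ has infinite transcendence degree over the stable field
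$$F:=K(\partial_j\xi_i;\ i<r,\ j\geq0)=\Lambda_1\cdots\Lambda_{r-1}(\xi_1,\dots,\xi_{r-1}).$$
The same holds after any renumbering of the indices.

Suppose that the $\xi_i$ are algebraically dependent. The extension $K(\xi_1,\dots,\xi_r)/K$ is separable, so it has a separating transcendence basis among the $\xi_i$. After renumbering, $\xi_r$ is separable algebraic over $F$. Then $F(\xi_r)$ is stable and contains $\Lambda_r$, a contradiction.

Now let $\Char K=0$, and suppose that there is a relation among the $\xi_i$ and their derivatives. After renumbering, $\xi_r$ is differentially algebraic over $F$. Then $F\Lambda_r$ has finite transcendence degree over $F$, which is again a contradiction. This proves the last assertion of the theorem.

\smallskip
{\bf (i) implies (ii).}
Suppose that a nonzero polynomial $R$ over $K$ vanishes on the orbit of $(a_i)$ under $\prod_if_i^{m_i}$. Put $\delta_i:=d_i^{m_i}$, and let $\psi_i$ be the inverse of $\phi_{f_i}$. The nonzero convergent power series
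$$G(w):=(w_1\cdots w_r)^{\deg R}\,R\big(\psi_1(1/w_1),\dots,\psi_r(1/w_r)\big)$$
vanishes at $(\xi_i^{-\delta_i^n})_i$ for large $n$. Let $E$ be the finite set of minimal elements of its support in $\N^r$. As $w\to0$, we have $G(w)=\sum_{\alpha\in E}(c_\alpha+o(1))w^\alpha$ with $c_\alpha\in K^*$.

Write $\xi_i^{-1}=\gamma_it^{e_i}\omega_i$, with $\gamma_i\in\bk^*$, $e_i>0$ and $\omega_i\equiv1\pmod t$. At the point above, $w^\alpha$ has order $\sum_i\alpha_ie_i\delta_i^n$. For two exponents, the difference of these orders either vanishes for all $n$ or tends to $\pm\infty$. Let $E_0\subseteq E$ consist of the exponents whose order is eventually the least. Divide the equation $G=0$ by the corresponding power of $t$. We see that, for each $M$ and all large $n$, the series
$$c_\alpha\prod_i\omega_i^{\alpha_i\delta_i^n},\qquad\alpha\in E_0,$$
are linearly dependent over $\bk$ modulo $t^M$.

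This dependence is expressed by the vanishing of finitely many minors. In characteristic zero they are polynomials in the $\delta_i^n$, and in characteristic $p$ they are periodic in $n$. In both cases they vanish for $n=0$ as well. As $M$ is arbitrary, the $c_\alpha\omega^\alpha$, $\alpha\in E_0$, are linearly dependent over $\bk$. This is a nontrivial algebraic relation among the $\xi_i$ over $K$.

Finally, suppose that the $d_i$ are pairwise multiplicatively independent. Then the $\delta_i$ are distinct, so $E_0$ would have one element, and the last dependence would be impossible. Hence (ii) holds in this case. \qed

\begin{thebibliography}{NTT}
\bibitem[AF]{AF} B. Adamczewski and C. Faverjon, \emph{Mahler's method in several variables and finite automata}, arXiv:2012.08283.
\bibitem[BB]{BB} P.-G. Becker and W. Bergweiler, \emph{Hypertranscendency of conjugacies in complex dynamics}, Math. Ann. \textbf{301} (1995), 463--468.
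\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 76--92.
\bibitem[Fe]{Fer} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier \textbf{68} (2018), 2553--2580.
\bibitem[MS]{MS} A. Medvedev and T. Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014), 81--177.
\bibitem[N1]{Ng15} K. D. Nguyen, \emph{Algebraic independence of local conjugacies and related questions in polynomial dynamics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1491--1499. Numbering as in arXiv:1310.2329.
\bibitem[N2]{Ng23} K. D. Nguyen, \emph{Transcendence of polynomial canonical heights}, arXiv:2112.14937.
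\bibitem[NTT]{NTT} K. Nishioka, T. Tanaka and Y. Tanuma, \emph{Mahler method and vanishing theorem}, arXiv:2610.23435.
\bibitem[Sa]{Sal} S. Saleh, \emph{Bialgebraic geometry of B\"ottcher coordinates}, arXiv:2606.24553.
\bibitem[Se]{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem[T]{Top} T. T\"opfer, \emph{Algebraic independence of the values of generalized Mahler functions}, Acta Arith. \textbf{70} (1995), 161--181.
\bibitem[W]{Wang} J. T.-Y. Wang, \emph{An effective Schmidt's subspace theorem over function fields}, Math. Z. \textbf{246} (2004), 811--844.
\bibitem[X]{Xie} J. Xie, \emph{Algebraicity criteria, invariant subvarieties and transcendence problems from arithmetic dynamics}, arXiv:2202.09032. Numbering as in the version of February 2022.
\end{thebibliography}
\end{document}
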